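\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Small subsets with large sumset:\\ Reaching the square root of the doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be a finite subset of an abelian group with doubling $\kappa=|A+A|/|A|$. Fox, Luo, Pham and Zhou proved that for every $s$, some $A'\subseteq A$ with at most $s$ elements has $|A+A'|=\Omega(\min(\kappa^{1/3},s)|A|)$. We show that if $s\ge\kappa$, then one can achieve $|A+A'|\ge\frac13\kappa^{1/2}|A|$. The exponent $1/2$ is optimal, even if $A'$ is allowed to have $|A|^{1-\eta}$ elements for a fixed $\eta>0$. We also gain a power of $\kappa$ over their bound whenever $s\ge\kappa^{1/3+\eta}$, although our upper and lower bounds do not match for $\kappa^{1/3}<s<\kappa$. In contrast, we show that their exponent $1/3$ is optimal for two different summands. Our construction also answers their question of whether $|A|^{1-o(1)}$ translates can be needed to fill most of the sumset of a set of integers with bounded doubling.
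\end{abstract}

\section{Introduction}

The sumset $A+B$ of two finite subsets of an abelian group is the union of the translates $A+b$ with $b\in B$. Lower bounds on its size, beginning with the Cauchy--Davenport theorem, are among the oldest results of additive combinatorics; see \cite{TV}. Bollob\'as, Leader and Tiba \cite{BLT} discovered that such bounds are often witnessed by very few of the translates. For instance, if $A$ and $B$ are nonempty sets of integers with $|A|\ge|B|$, then three translates already cover $|A|+|B|-1$ points. Versions of Freiman's lemma with few translates have since been proved by Jing and Mudgal \cite{JM} and by Campos, Dahia and Marciano \cite{CDM}.

Fox, Luo, Pham and Zhou \cite{FLPZ} showed that few translates also detect a power of the doubling constant. As in their paper, $A_{(s)}$ and $B_{(s)}$ always stand for subsets of $A$ and $B$ with at most $s$ elements.

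\begin{thm}[{\cite[Theorems 1.1 and 1.2]{FLPZ}}]\label{thm:FLPZ}
There is $c>0$ with the following property. If $A,B$ are finite nonempty subsets of an abelian group with $|A|=|B|$ and $|A+B|=\kappa|A|$, then for every $s\ge1$ there are $A_{(s)}$ and $B_{(s)}$ with
\[
\max(|A+B_{(s)}|,|B+A_{(s)}|)\ge c\min(\kappa^{1/3},s)|A|.
\]
In particular, if $|A+A|=\kappa|A|$, then some $A_{(s)}$ has $|A+A_{(s)}|\ge c\min(\kappa^{1/3},s)|A|$.
\end{thm}

For $s\le\kappa^{1/3}$ this is sharp up to the constant, because $s$ translates cover at most $s|A|$ points. For larger $s$, a construction in \cite{FLPZ} shows that $1/3$ cannot be replaced by an exponent above $1/1.29$. To our knowledge neither exponent has been improved, and Theorem \ref{thm:FLPZ} is used in its original form in \cite{CDM}. The exponent $1/2$ is obtained in \cite{FLPZ} when $\kappa$ is replaced by $|A-A|/|A|$. That does not help with sums, since $|A+A|/|A|$ can be nearly the square of $|A-A|/|A|$ \cite{LL}. In this paper we determine the correct power of $\kappa$ for large $s$, both for one set and for two. The two answers are different.

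\vspace{0.2cm}
\noindent{\bf The square root bound.} Our main result raises the exponent for a single set from $1/3$ to $1/2$, using $\lceil\kappa\rceil$ translates.

\begin{restatable}{thm}{thmsqrt}\label{thm:sqrt}
Let $A$ be a finite nonempty subset of an abelian group, and let $\kappa=|A+A|/|A|$. For every integer $s\ge1$ there is $A_{(s)}\subseteq A$ with
\[
|A+A_{(s)}|\ge\frac{|A|}{\kappa^{-1/2}+s^{-1/2}+s^{-1}}\ge\frac13\min(\kappa,s)^{1/2}|A|.
\]
\end{restatable}

Here is the idea. We start with the greedy procedure of \cite{FLPZ}, which produces a small set $C$ containing almost all of each translate $a+A$. We would then like to count the representations $a+b=(a+x)+(b-x)$ with $x\in A$. The first summand usually lies in $C$, but the second need not lie in any set of comparable size. In \cite{FLPZ} this is circumvented by using three summands from $C$, which is where the cube comes from. We observe instead that the translates of $A$ and the translates of $-A$ have the same Gram matrix in $\ell^2$. So $C$ has a mirror image, which is a function $g$ and not a set, with $\sum g^2\le|C|$ and with average at least about $1$ on each $b-A$. Two summands then suffice, the second being weighted by $g^2$.

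\vspace{0.2cm}
\noindent{\bf Using fewer translates.} Theorem \ref{thm:sqrt} improves on Theorem \ref{thm:FLPZ} once $s$ is larger than $\kappa^{2/3}$. Our second result gives an improvement as soon as $s$ leaves the range in which Theorem \ref{thm:FLPZ} is trivially sharp.

\begin{restatable}{thm}{thmmid}\label{thm:mid}
There is $c>0$ with the following property. Let $A$ be a finite nonempty subset of an abelian group, and let $\kappa=|A+A|/|A|$. For every integer $s\ge1$ there is $A_{(s)}\subseteq A$ with
\[
|A+A_{(s)}|\ge c\min(\kappa^{1/2},\kappa^{3/10}s^{1/10},s)|A|.
\]
\end{restatable}

Together, the two theorems give
\begin{equation}\label{eq:summary}
\max_{A_{(s)}}\frac{|A+A_{(s)}|}{|A|}\gg
\begin{cases}
s&\text{if }s\le\kappa^{1/3},\\
\kappa^{1/3}\,(s/\kappa^{1/3})^{1/10}&\text{if }\kappa^{1/3}\le s\le\kappa^{3/4},\\
s^{1/2}&\text{if }\kappa^{3/4}\le s\le\kappa,\\
\kappa^{1/2}&\text{if }s\ge\kappa.
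\end{cases}
\end{equation}
The first line is Theorem \ref{thm:FLPZ}, and the other three are new. We do not know the true order of magnitude in the two middle ranges; see Section \ref{sec:conclusion}.

\vspace{0.2cm}
\noindent{\bf Matching constructions.} The last line of \eqref{eq:summary} is sharp, and it stays sharp when $s$ is almost as large as $|A|$.

\begin{restatable}{thm}{thmsymupper}\label{thm:sym-upper}
Let $k$ be a positive integer and let $\eta\in(0,1)$. There are arbitrarily large finite sets $A\subset\Z$ such that $\kappa=|A+A|/|A|$ lies in $[k^2/2,5k^2]$ and every $A'\subseteq A$ with $|A'|\le|A|^{1-\eta}$ satisfies
\[
|A+A'|\le5k|A|\le8\kappa^{1/2}|A|.
\]
\end{restatable}

For sets of bounded doubling, it is shown in \cite{FLPZ} that $o(|A|)$ translates always fill $A+A$. In the discussion of their Question 7.1, the authors ask whether $|A|^{1-o(1)}$ translates can be necessary in $\Z$ or $\Z_p$ if one only wants a $1-\epsilon$ fraction of $A+A$; their lower bound is of order $|A|^{1/2}$. Theorem \ref{thm:sym-upper} answers this affirmatively, in $\Z$ and hence in $\Z_p$ for large $p$. Indeed, there $|A|^{1-\eta}$ translates fill at most a $10/k$ fraction of $A+A$.

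For two different summands the square root bound is false, and Theorem \ref{thm:FLPZ} is the truth.

\begin{restatable}{thm}{thmasymupper}\label{thm:asym-upper}
Let $k$ be a positive integer and let $\eta\in(0,1)$. There are arbitrarily large finite sets $A,B\subset\Z$ with $|A|=|B|$ such that $\kappa=|A+B|/|A|$ lies in $[k^3/2,11k^3]$ and all $A'\subseteq A$ and $B'\subseteq B$ of size at most $|A|^{1-\eta}$ satisfy
\[
\max(|A+B'|,|B+A'|)\le11k|A|\le14\kappa^{1/3}|A|.
\]
\end{restatable}

Thus the two-set bound in Theorem \ref{thm:FLPZ} has the right order of magnitude for every $s\le|A|^{1-\eta}$.

\vspace{0.2cm}
\noindent\textbf{Organization of the paper.} Section \ref{sec:sqrt} contains the mirror image lemma and the proof of Theorem \ref{thm:sqrt}. In Section \ref{sec:mid} we combine that lemma with popular differences to prove Theorem \ref{thm:mid}. Section \ref{sec:constructions} gives the constructions for Theorems \ref{thm:sym-upper} and \ref{thm:asym-upper}. Section \ref{sec:conclusion} discusses what remains open.

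\vspace{0.2cm}
\noindent\textbf{Notations and conventions.} The ambient abelian group is $G$, and $[k]=\{1,\dots,k\}$. Both $f\gg g$ and $f=\Omega(g)$ mean that $f\ge cg$ for an absolute constant $c>0$. For finitely supported functions on $G$ we write $\sum f=\sum_{z\in G}f(z)$ and $(f*g)(w)=\sum_{z\in G}f(z)g(w-z)$, so that $\sum(f*g)=\sum f\cdot\sum g$. We repeatedly use that a nonnegative function $F$ is at least $\lambda>0$ at no more than $\lambda^{-1}\sum F$ points. Results of \cite{FLPZ} are numbered as in the arXiv version.

\section{The square root bound from few translates}\label{sec:sqrt}

In this section and the next, $A\subseteq G$ is a set of size $n\ge1$ with $|A+A|=\kappa n$. Call a finite set $C\subseteq G$ an \emph{$\epsilon$-cover} if, for every $a\in A$, at most $\epsilon n$ elements $x\in A$ have $a+x\notin C$. The following lemma is the greedy step of \cite{FLPZ}, with the dependence on $s$ recorded.

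\begin{lem}\label{lem:greedy}
Let $s$ be a positive integer, and let $Kn$ be the maximum of $|A+A_{(s)}|$ over all choices of $A_{(s)}$. Then there is a $(K/s)$-cover of size at most $Kn$.
\end{lem}

\begin{proof}
Put $C_0=\emptyset$. For $i=1,\dots,s$, choose $a_i\in A$ to maximize $|(a_i+A)\setminus C_{i-1}|$, and put $C_i=C_{i-1}\cup(a_i+A)$. Since $|C_s|\le Kn$, some $i$ has $|C_i\setminus C_{i-1}|\le Kn/s$. By the choice of $a_i$, the set $C_{i-1}$ is a $(K/s)$-cover.
\end{proof}

The next lemma converts information about the translates of a set $X$ into information about the translates of $-X$. It is a dual form of the standard fact that the pairs $(B,X)$ and $(B,-X)$ have the same additive energy (see \cite{TV}).

\begin{lem}[Mirror image]\label{lem:mirror}
Let $X,B,C$ be finite subsets of $G$. There is a finitely supported function $g:G\to[0,\infty)$ such that $\sum g^2\le|C|$ and
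\[
\sum_{x\in X}g(b-x)\ge|(b+X)\cap C|\qquad\text{for every }b\in B.
\]
\end{lem}

\begin{proof}
We work in the real Hilbert space $\ell^2(G)$. For $b\in B$, let $u_b=1_{b+X}$ and $v_b=1_{b-X}$. For all $b,b'\in B$,
\begin{equation}\label{eq:gram}
\langle u_b,u_{b'}\rangle=|\{(x,x')\in X^2:x-x'=b-b'\}|=\langle v_b,v_{b'}\rangle.
\end{equation}
Write the orthogonal projection of $1_C$ onto the span of the $u_b$ as $p=\sum_{b\in B}\lambda_bu_b$, and let $h=\sum_{b\in B}\lambda_bv_b$. By \eqref{eq:gram}, we have $\|h\|_2^2=\|p\|_2^2\le|C|$, and
\[
\sum_{x\in X}h(b-x)=\langle h,v_b\rangle=\langle p,u_b\rangle=\langle1_C,u_b\rangle=|(b+X)\cap C|
\]
for each $b\in B$. Take $g=|h|$.
\end{proof}

We can now bound the doubling in terms of a cover. For $\epsilon=0$, the argument below is a proof of Ruzsa's inequality $|X||B+B|\le|X+B|^2$ \cite{Ruz} in the case $X=B=A$. Its use for us is that it tolerates exceptional sums.

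\begin{prop}\label{prop:sqrt}
If there is an $\epsilon$-cover of size at most $Kn$, then $\kappa^{1/2}(1-\epsilon-\sqrt{\epsilon K})\le K$.
\end{prop}

\begin{proof}
Let $C$ be the cover, and let $\theta=1-\epsilon-\sqrt{\epsilon K}$. We may assume that $\theta>0$. Lemma \ref{lem:mirror} with $X=B=A$ gives $g\ge0$ with $\sum g^2\le Kn$ and $\sum_{x\in A}g(b-x)\ge(1-\epsilon)n$ for all $b\in A$.

Let $w=a+b$ with $a,b\in A$, and let $\Gamma=\{x\in A:a+x\in C\}$. By the Cauchy--Schwarz inequality,
\[
\sum_{x\in A\setminus\Gamma}g(b-x)\le\sqrt{\epsilon n}\cdot\sqrt{Kn},
\]
and therefore $\sum_{x\in\Gamma}g(b-x)\ge\theta n$. As $w=(a+x)+(b-x)$, a second application of Cauchy--Schwarz gives
\[
(1_C*g^2)(w)\ge\sum_{x\in\Gamma}g(b-x)^2\ge\theta^2n.
\]
This holds for each of the $\kappa n$ elements $w$ of $A+A$, while $\sum(1_C*g^2)\le K^2n^2$. Hence $\kappa\theta^2\le K^2$.
\end{proof}

\thmsqrt*

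\begin{proof}
Let $Kn$ be the maximum of $|A+A_{(s)}|$. By Lemma \ref{lem:greedy}, we may apply Proposition \ref{prop:sqrt} with $\epsilon=K/s$. This gives
\[
1-\frac Ks-\frac K{\sqrt s}\le\frac K{\sqrt\kappa},
\]
which rearranges to the first inequality. The second holds because each of $\kappa^{-1/2}$, $s^{-1/2}$ and $s^{-1}$ is at most $\min(\kappa,s)^{-1/2}$.
\end{proof}

\section{Lower bounds in the intermediate range}\label{sec:mid}

Proposition \ref{prop:sqrt} gives no information when $\epsilon K\ge1$, because the mass of $g$ on $b-A$ could sit entirely on the exceptional elements. In that range, the path counting argument of \cite{FLPZ} gives $\kappa=O(K^3)$ for small $\epsilon$. In this section we save a power of $\epsilon$ over that bound.

\begin{prop}\label{prop:mid}
Let $0<\epsilon\le10^{-6}$ and $K\ge1$. If there is an $\epsilon$-cover of size at most $Kn$, then
\[
\kappa\le400K^2+1000\epsilon^{1/3}K^3.
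\]
\end{prop}

Fix $\epsilon$, $K$ and a cover $C$ as in the proposition, and set
\[
R=\epsilon^{-1/3},\qquad D=KR^2.
\]
For a finite set $S\subseteq G$ and $u\in G$, write $S_u=S\cap(S-u)$. Then $\sum_u|S_u|=|S|^2$. Let
\[
P=\{u\in G:|A_u|\ge n/D\},
\]
so that $|P|\le Dn$. A pair $(x,x')\in A^2$ is \emph{popular} if $x-x'\in P$, and \emph{unpopular} otherwise. We argue differently according to which kind of pair is in the majority.

\subsection{Many popular pairs}

If $g$ is not too large on $b-A$, then the exceptional elements do no harm. The large values of $g$, on the other hand, have a small total. We use a popular difference to move from the places where they occur to elements that are not exceptional.

\begin{lem}\label{lem:popular}
If at least $n^2/2$ pairs are popular, then $\kappa\le400K^2+1000\epsilon K^2D$.
\end{lem}

\begin{proof}
Let $X$ be the set of $x\in A$ for which at least $n/4$ pairs $(x,x')$ are popular. Then $n^2/2\le|X|n+n^2/4$, so $|X|\ge n/4$. Lemma \ref{lem:mirror}, applied to $X$, $B=A$ and $C$, gives $g\ge0$ with $\sum g^2\le Kn$ and
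\[
\sum_{x\in X}g(b-x)\ge|X|-\epsilon n\ge n/5\qquad\text{for all }b\in A.
\]
Write $g=g_0+g_1$, where $g_0$ retains the values of $g$ that are at most $1/(20\epsilon)$ and $g_1$ retains the others. Then
\[
\sum g_1\le20\epsilon\sum g^2\le20\epsilon Kn.
\]
For each $w\in A+A$, fix a representation $w=a+b$ with $a,b\in A$. At least one of the following cases occurs.

\vspace{0.1cm}
\noindent\textbf{Case 1:} $\sum_{x\in X}g_0(b-x)\ge n/10$. The elements $x$ with $a+x\notin C$ contribute at most $\epsilon n/(20\epsilon)=n/20$ to this sum, so the other elements contribute at least $n/20$. By Cauchy--Schwarz,
\[
(1_C*g^2)(w)\ge\sum_{x\in X:\,a+x\in C}g(b-x)^2\ge\frac n{400}.
\]
Since $\sum(1_C*g^2)\le K^2n^2$, this case occurs for at most $400K^2n$ elements $w$.

\vspace{0.1cm}
\noindent\textbf{Case 2:} $\sum_{x\in X}g_1(b-x)\ge n/10$. For each $x\in X$, there are at least $n/4-\epsilon n\ge n/5$ elements $x'\in A$ with $x-x'\in P$ and $a+x'\in C$. Different pairs $(x,x')$ give different representations
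\[
w=(a+x')+(b-x)+(x-x'),
\]
and so $(1_C*g_1*1_P)(w)\ge n^2/50$. Since $\sum(1_C*g_1*1_P)\le Kn\cdot20\epsilon Kn\cdot Dn$, this case occurs for at most $1000\epsilon K^2Dn$ elements $w$.

\vspace{0.1cm}
Adding the two counts and dividing by $n$ proves the lemma.
\end{proof}

\subsection{Many unpopular pairs}

Here we apply Lemma \ref{lem:mirror} to the sets $A_u$ with $u\notin P$, and compare them with the corresponding sets $C_u$. Passing to such intersections is a familiar device in the study of sumsets; see Katz and Koester \cite{KK}. We first bound $|A+B|$ when $B$ has a much smaller cover of its own.

\begin{lem}\label{lem:piece}
Suppose that at least $n^2/2$ pairs are unpopular. Let $B\subseteq A$, and let $E\subseteq G$ have size at most $Rn$. Suppose that for every $b\in B$, at most $2\epsilon n$ elements $x\in A$ have $b+x\notin E$. Then
\[
|A+B|\le\frac{16K^2|E|^2}{Dn}.
\]
\end{lem}

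\begin{proof}
Let $U=(A-A)\setminus P$ and $\Omega=\{(u,x):u\in U,\ x\in A_u\}$. The map $(u,x)\mapsto(x+u,x)$ is a bijection from $\Omega$ to the set of unpopular pairs, so $|\Omega|\ge n^2/2$. For $u\in U$, let $g_u$ be the function given by Lemma \ref{lem:mirror} for the sets $A_u$, $B$ and $E_u$. Then
\begin{equation}\label{eq:total}
\sum_{u\in U}\sum_{z\in G}g_u(z)^2\le\sum_{u\in U}|E_u|\le|E|^2.
\end{equation}

Let $w=a+b$ with $a\in A$ and $b\in B$. We have $b+x\in E_u$ exactly when both $b+x$ and $b+(x+u)$ lie in $E$. This fails for at most $4\epsilon n^2$ elements $(u,x)$ of $\Omega$, and hence
\[
\sum_{(u,x)\in\Omega}g_u(b-x)\ge\left(\tfrac12-4\epsilon\right)n^2.
\]
In the same way, the set $\Omega'=\{(u,x)\in\Omega:a+x\in C_u\}$ omits at most $2\epsilon n^2$ elements of $\Omega$. By Cauchy--Schwarz and \eqref{eq:total}, the omitted elements contribute at most
\[
\sqrt{2\epsilon n^2}\cdot|E|\le\sqrt{2\epsilon}\,Rn^2=\sqrt2\,\epsilon^{1/6}n^2\le n^2/5
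\]
to the last sum. Therefore
\begin{equation}\label{eq:mass}
\sum_{(u,x)\in\Omega'}g_u(b-x)\ge n^2/4.
\end{equation}
Since $|A_u|<n/D$ for $u\in U$, we also have
\begin{equation}\label{eq:weights}
\sum_{(u,x)\in\Omega'}|C_u|\le\sum_{u\in U}|A_u||C_u|\le\frac nD|C|^2\le\frac{K^2n^3}D.
\end{equation}

Now consider the function
\[
F=\sum_{u\in U:\,C_u\ne\emptyset}\frac{1_{C_u}*g_u^2}{|C_u|},
\]
which does not depend on $w$ and satisfies $\sum F\le|E|^2$ by \eqref{eq:total}. Using $w=(a+x)+(b-x)$, and then Cauchy--Schwarz with \eqref{eq:mass} and \eqref{eq:weights}, we obtain
\[
F(w)\ge\sum_{(u,x)\in\Omega'}\frac{g_u(b-x)^2}{|C_u|}\ge\frac{(n^2/4)^2}{K^2n^3/D}=\frac{Dn}{16K^2}.
\]
This holds for every $w\in A+B$, and the lemma follows.
\end{proof}

The sets $A_t$ and $C_t$ supply the pairs $B$ and $E$ that we need, unless $C_t$ is large. That can happen only for few $t$.

\begin{lem}\label{lem:unpopular}
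If at least $n^2/2$ pairs are unpopular, then $\kappa\le4K^3/R+32RK^4/D$.
\end{lem}

\begin{proof}
Let $T=\{t\in G:|C_t|>Rn\}$, so that $|T|\le K^2n/R$. If $b\in A_t$, then $b$ and $b+t$ both lie in $A$. As $C$ is an $\epsilon$-cover, it follows that $b+x\in C_t$ for all but at most $2\epsilon n$ elements $x\in A$. For $t\notin T$ we may therefore apply Lemma \ref{lem:piece} with $B=A_t$ and $E=C_t$. Summing over $t$ gives
\begin{equation}\label{eq:pieces}
\sum_{t\notin T}|A+A_t|\le\frac{16K^2}{Dn}\sum_{t\notin T}|C_t|^2\le\frac{16K^2}{Dn}\cdot Rn\cdot K^2n^2=\frac{16RK^4n^2}D.
\end{equation}

For each $w\in A+A$, fix a representation $w=a+b$ with $a,b\in A$, and consider the $n$ differences $t=x-b$ with $x\in A$.

Suppose first that at least half of them lie in $T$. Then at least $n/2-\epsilon n\ge n/4$ elements $x\in A$ have both $a+x\in C$ and $x-b\in T$. Each of them gives a representation $w=(a+x)-(x-b)$ as an element of $C-T$. The number of such $w$ is at most $4|C||T|/n\le4K^3n/R$.

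Otherwise, at least half of these differences lie outside $T$. For each of them we have $b\in A_t$, and so $w\in A+A_t$. By \eqref{eq:pieces}, the number of such $w$ is at most $32RK^4n/D$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mid}]
Our choice of parameters gives
\[
\epsilon K^2D=K^3/R=RK^4/D=\epsilon^{1/3}K^3.
\]
One of Lemmas \ref{lem:popular} and \ref{lem:unpopular} applies, and either one gives the required bound.
\end{proof}

\thmmid*

\begin{proof}
We show that $c=10^{-6}$ works. Let $Kn$ be the maximum of $|A+A_{(s)}|$, so that $K\ge1$. If $K>10^{-6}s$, we are done. Otherwise, Lemma \ref{lem:greedy} and Proposition \ref{prop:mid} with $\epsilon=K/s$ give
\[
\kappa\le400K^2+1000K^{10/3}s^{-1/3}.
\]
Hence $K\ge(\kappa/800)^{1/2}$ or $K\ge(\kappa/2000)^{3/10}s^{1/10}$.
\end{proof}

\section{Upper bound constructions}\label{sec:constructions}

Both constructions add to a structured set a sparse set whose sumset is large but cannot be seen with few translates. This general plan is already present in \cite[Proposition 2.4]{FLPZ}. We begin with the sparse set.

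\subsection{A basis that few translates cannot detect}

We use the convexity of the Euclidean ball, in the spirit of Behrend \cite{Beh} and of the construction of Alon, Moitra and Sudakov \cite{AMS} of dense graphs that split into large induced matchings. In the rest of this section, $o(\cdot)$ refers to $d\to\infty$ with all other parameters fixed.

\begin{lem}\label{lem:basis}
For every $\delta\in(0,1)$ there is an odd integer $q\ge5$ with the following property. For $d\ge1$, let $N=q^d$ and $I=\{-(N-1)/2,\dots,(N-1)/2\}$. Then there is a set $Y\subseteq I$ such that
\begin{enumerate}
\item[(i)] $|Y|=o(N)$;
\item[(ii)] $Y+Y\subseteq I$ and $|Y+Y|=(1-o(1))N$;
\item[(iii)] $|Y+Y'|=o(N)$, uniformly over all $Y'\subseteq Y$ with $|Y'|\le N^{1-\delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a positive integer $M$ such that $q=4M+1$ satisfies $q^{\delta/2}\ge1000$. Let $W=\{-2M,\dots,2M\}^d$. The homomorphism $\pi:\Z^d\to\Z$ given by $\pi(w)=\sum_{i=1}^dw_iq^{i-1}$ maps $W$ bijectively onto $I$.

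Let $\xi$ be a uniformly random element of $\{-2M,\dots,2M\}$. By symmetry, $\lfloor\xi/2\rfloor^2$ and $\lceil\xi/2\rceil^2$ have the same expectation, which we call $\tau$. Since
\[
\xi^2=2\lfloor\xi/2\rfloor^2+2\lceil\xi/2\rceil^2-(\lceil\xi/2\rceil-\lfloor\xi/2\rfloor)^2,
\]
we have $\E[\xi^2]\ge4\tau-1$. With $\|\cdot\|$ denoting the Euclidean norm, define
\[
Z=\{y\in\{-M,\dots,M\}^d:\|y\|^2\le(\tau+1)d\},\qquad Q=\{w\in W:\|w\|^2\le(4\tau-2)d\},
\]
and let $Y=\pi(Z)$. Property (i) holds because $|Z|\le(2M+1)^d$.

We have $Z+Z\subseteq W$. For $w\in W$, rounding each coordinate of $w/2$ down and up gives two vectors with sum $w$. By the law of large numbers, both vectors lie in $Z$ for all but $o(N)$ choices of $w$. This proves (ii).

The law of large numbers also gives $|Q|=o(N)$. If $y,z\in Z$ and $y+z\notin Q$, then
\[
\|y-z\|^2=2\|y\|^2+2\|z\|^2-\|y+z\|^2\le4(\tau+1)d-(4\tau-2)d=6d.
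\]
The number of vectors $v\in\Z^d$ with $\|v\|^2\le6d$ is at most
\[
\sum_{v\in\Z^d}e^{6d-\|v\|^2}=e^{6d}\Big(\sum_{j\in\Z}e^{-j^2}\Big)^d\le(2e^6)^d\le1000^d\le N^{\delta/2}.
\]
Thus each translate $y+Z$ with $y\in Z$ has at most $N^{\delta/2}$ elements outside $Q$. It follows that $|Y+Y'|\le|Q|+|Y'|N^{\delta/2}$ for every $Y'\subseteq Y$, which proves (iii).
\end{proof}

\subsection{One summand}

\thmsymupper*

\begin{proof}
Take $N$, $I$ and $Y$ from Lemma \ref{lem:basis} with $\delta=\eta/2$ and $d$ large. Let $L=\{2N,4N,\dots,2^kN\}$ and
\[
A=I\cup(L+Y).
\]
Translates of $I$ by distinct multiples of $N$ are disjoint, so $|A|=N+k|Y|=(1+o(1))N$. We have
\[
A+A=(I+A)\cup(L+L+Y+Y).
\]
The first set is contained in $(L\cup\{0\})+I+I$, and so has at most $2(k+1)N$ elements. Since $|L+L|=\binom{k+1}2$ and $Y+Y\subseteq I$, the second has exactly $\binom{k+1}2|Y+Y|$ elements. Therefore
\[
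\binom{k+1}2-o(1)\le\kappa\le\binom{k+1}2+2k+2,
\]
and $k^2/2\le\kappa\le5k^2$ for large $d$.

Let $A'\subseteq A$ have size at most $|A|^{1-\eta}$, which is at most $N^{1-\delta}$ for large $d$. There is a set $Y'\subseteq Y$ with $|Y'|\le|A'|$ and $A'\subseteq I\cup(L+Y')$. Then
\[
A+A'\subseteq(I+A)\cup(L+L+Y+Y').
\]
By Lemma \ref{lem:basis}(iii), we get $|A+A'|\le2(k+1)N+o(N)\le5k|A|$. Finally, $5k\le5\sqrt{2\kappa}\le8\kappa^{1/2}$.
\end{proof}

\subsection{Two summands}

With two sets, the structured parts can point in different directions. This gains one more factor of $k$.

\thmasymupper*

\begin{proof}
It is enough to construct $A$ and $B$ in $\Z^4$. Indeed, some homomorphism $\Z^4\to\Z$ is injective on the finite set $A+B$, hence also on $A$ and on $B$, and it preserves all the cardinalities in the statement.

Take $N$, $I$ and $Y$ from Lemma \ref{lem:basis} with $\delta=\eta/2$ and $d$ large. Let $J=\{k,2k,\dots,k^2\}$, so that $|[k]+J|=k^2$. Define $A=A^0\cup A^1$ and $B=B^0\cup B^1$ by
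\begin{align*}
A^0&=I\times[k]\times\{0\}\times\{0\},&A^1&=Y\times\{0\}\times[k]\times[k],\\
B^0&=I\times\{0\}\times[k]\times\{0\},&B^1&=Y\times[k]\times\{0\}\times J.
\end{align*}
Both $A$ and $B$ have $kN+k^2|Y|=(1+o(1))kN$ elements. Using $Y\subseteq I$, $|I+I|\le2N$ and $|[k]+[k]|\le2k$, we find that
\[
|A^0+B^0|\le2k^2N,\qquad|A^1+B^0|\le4k^2N,\qquad|A^0+B^1|\le4k^2N.
\]
The remaining part of $A+B$ is
\[
A^1+B^1=(Y+Y)\times[k]\times[k]\times([k]+J),
\]
which has $k^4|Y+Y|$ elements. Hence $k^3-o(1)\le\kappa\le k^3+10k$, and $k^3/2\le\kappa\le11k^3$ for large $d$.

Let $B'\subseteq B$ have size at most $|A|^{1-\eta}$, which is at most $N^{1-\delta}$ for large $d$. Let $Y'$ be the set of first coordinates of the elements of $B'\cap B^1$. By Lemma \ref{lem:basis}(iii),
\[
|A^1+(B'\cap B^1)|\le k^4|Y+Y'|=o(N).
\]
Consequently $|A+B'|\le10k^2N+o(N)\le11k|A|$. The same argument bounds $|B+A'|$. Finally, $11k\le11(2\kappa)^{1/3}\le14\kappa^{1/3}$.
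\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

For two summands, and for one summand with $s\ge\kappa$, the order of magnitude is now known whenever $s\le|A|^{1-\eta}$. What remains is to decide how quickly the bound $\kappa^{1/2}|A|$ is reached.

\begin{ques}\label{q:full}
Is there $c>0$ such that, for every finite nonempty subset $A$ of an abelian group with doubling $\kappa$ and every $s\ge1$, some $A_{(s)}$ satisfies $|A+A_{(s)}|\ge c\min(\kappa^{1/2},s)|A|$?
\end{ques}

We have not been able to prove or disprove this for $\kappa^{1/3}<s<\kappa$. Question 7.2 of \cite{FLPZ} asks for the largest $\gamma$ such that $|A+A_{(s)}|\gg s|A|$ can be guaranteed for all $s\le\kappa^{\gamma-o(1)}$. Theorem \ref{thm:sym-upper} lowers the upper bound on $\gamma$ from $1/1.29$ to $1/2$. Our results do not raise the lower bound $\gamma\ge1/3$. To do so, one would need a power saving over $\kappa=O(K^3)$ for $\epsilon$-covers with $\epsilon$ fixed, whereas the saving in Proposition \ref{prop:mid} is a power of $\epsilon$.

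The case of fixed $\epsilon$ leads to a natural question about Shannon entropy.

\begin{ques}\label{q:entropy}
Let $X,Y,Z$ be finitely supported random variables in an abelian group, with $X$ independent of the pair $(Y,Z)$. Is it true that
\[
H(X)+H(Y+Z)\le H(X+Y)+H(X+Z)?
\]
\end{ques}

Here $Y$ and $Z$ may be dependent. The version with all three sums replaced by differences is known \cite{GMT}. Nair, Namayandeh and Zhu \cite{NNZ} proved the version in which each term on the right is maximized over all couplings of its two variables.

A positive answer to Question \ref{q:entropy} would answer Question \ref{q:full} with $1/2$ replaced by any smaller exponent. To see this, take $X$ uniform on $A$, and take $(Y,Z)$ in $A^2$, independent of $X$, with $Y+Z$ uniform on $A+A$. If there is an $\epsilon$-cover of size at most $K|A|$ with $K\ge1$, then conditioning on whether the sum lies in the cover shows that $H(X+Y)$ and $H(X+Z)$ are at most $\log(2K|A|)+\epsilon\log\kappa$. The inequality in Question \ref{q:entropy} would then give $K\ge\frac12\kappa^{1/2-\epsilon}$. By Lemma \ref{lem:greedy}, some $A_{(s)}$ would satisfy $|A+A_{(s)}|\ge\min(\frac12\kappa^{1/2-\epsilon},\epsilon s)|A|$.

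\end{document}
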